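\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\Grd}{\mathcal G^{\mathrm{rd}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ol}{\overline}
\newcommand{\ip}[1]{\langle #1\rangle}
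\DeclareMathOperator{\ns}{ns}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Gevrey expansions for arbitrary matrices and parameters]{Gevrey expansions of hypergeometric integrals for arbitrary matrices and parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every hypergeometric system and every coordinate subspace, we determine which Gevrey series solutions are asymptotic expansions of integrals over rapid decay cycles. The parameter is arbitrary, and no assumption is made on the position of the columns of the matrix. We deduce a necessary and sufficient condition for all the Gevrey solutions to be obtained in this way.
\end{abstract}

\maketitle

\section{Introduction.}

The hypergeometric systems of Gelfand, Graev, Kapranov and Zelevinsky (see \cite{GZK,GKZ}) have solutions of two kinds, series and integrals. When the system is irregular some of the series diverge, and one expects them to be asymptotic expansions of the integrals.

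Let $B=(b_1,\dots,b_n)$ be an integer $d\times n$ matrix whose columns are distinct, nonzero, and generate $\ZZ^d$. Let $\gamma\in\CC^d$ and let $D$ be the Weyl algebra in $x_1,\dots,x_n$. The left ideal $H_B(\gamma)$ is generated by the toric operators $\p^p-\p^{p'}$, where $p,p'\in\NN^n$ and $Bp=Bp'$, and by the Euler operators, which are the $d$ components of $\sum_jb_jx_j\p_j-\gamma$. The hypergeometric system is $M_B(\gamma)=D/H_B(\gamma)$. The parameter is \emph{resonant} if it belongs to $\ZZ^d+\CC F$ for a proper face $F$ of the cone spanned by $B$.

A. Adolphson \cite{Ad} proved that $M_B(\gamma)$ is holonomic, and considered the solutions
\[
I_C(\gamma;x)=\int_Ct^{-\gamma-\one}\exp\Big(\sum_{j=1}^nx_jt^{b_j}\Big)\,dt .
\]
For non resonant $\gamma$, A. Esterov and K. Takeuchi \cite{ET} showed that all holomorphic solutions at a generic point have this form, where $C$ is a rapid decay cycle in the sense of M. Hien \cite{Hi}. Explicit cycles are built in \cite{MH}. When the cone of $B$ is pointed, M. Schulze and U. Walther \cite{SW09} identified $M_B(\gamma)$ with the Gauss--Manin system of these integrals exactly when $\gamma$ is not \emph{strongly resonant}; see also \cite{Fu}.

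The slopes of $M_B(\gamma)$ along coordinate subspaces are computed in \cite{SW08}, and its Gevrey solutions are studied in \cite{F10,F21,BF}. Some of these series are shown to be asymptotic expansions of holomorphic solutions in \cite{CFKT}. For row matrices they are related to integrals in \cite{CG}.

Our starting point is a theorem of F.-J. Castro-Jim\'enez, M.-C. Fern\'andez-Fern\'andez and M. Granger \cite[Theorem 5.7]{CFG}. They assume that $b_{d+1},\dots,b_{n-1}$ are interior to the simplex with vertices $0,b_1,\dots,b_d$, that $b_n$ is outside this simplex but interior to its cone, and that $\gamma$ is non resonant. They prove the following property for $Y=\{x_n=0\}$:
\begin{quote}
(RD) Every Gevrey solution of $M_B(\gamma)$ along $Y$ is the asymptotic expansion of an integral $I_C(\gamma;x)$ over a rapid decay cycle.
\end{quote}

Here we remove the three assumptions and decide exactly when (RD) holds. For $\tau\subset\{1,\dots,n\}$ put
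\begin{equation}\label{Sigma}
\Sigma_\tau=\bigcup_{\sigma\subset\tau}\ \ \bigcup_{u\in\ZZ^d\setminus(\NN B+\ZZ B_\sigma)}(u+\CC B_\sigma),
\end{equation}
where $B_\sigma$ consists of the columns indexed by $\sigma$. This is a locally finite union of affine subspaces, and it consists of resonant parameters. For $Y=\{x_n=0\}$ and $\tau=\{1,\dots,n-1\}$, Theorem \ref{conclusion} gives the following.
\begin{enumerate}
\item For every $B$ and every $\gamma\notin\Sigma_\tau$, property (RD) holds at every non degenerate point of $Y$ and in every direction.
\item If $b_n$ lies in the cone of the other columns, as it does in \cite{CFG}, then (RD) holds \emph{if and only if} $\gamma\notin\Sigma_\tau$.
\item Whenever $B_\tau$ has rank $d$, the complement of $\Sigma_\tau$ is the largest open set of parameters on which (RD) holds.
\end{enumerate}
Outside case (2), property (RD) can hold at special points of $\Sigma_\tau$ (Remark \ref{example}). Our main result, Theorem \ref{main}, covers these points too. For every $B$, every $\gamma$ and every coordinate subspace $Y$, it gives the Gevrey solutions which are expansions of rapid decay integrals as an explicit space of logarithmic $\Gamma$--series. It thereby reduces (RD) to finitely many inclusions of explicit polynomial ideals.

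For non resonant $\gamma$ and a sufficiently general point of $Y$, statement (1) can also be deduced from \cite{ET} and classical asymptotic theory. The main new points are the exact description at resonant parameters and the necessity statements. Unlike those of \cite{CFG}, our cycles are obtained by duality and are not given by explicit parametrizations.

The paper is arranged as follows. In Section \ref{s2} we characterize the rapid decay integrals by a left ideal $\ol H$ containing $H_B(\gamma)$. In Section \ref{s3} we show that a Gevrey solution is the expansion of such an integral if and only if $\ol H$ annihilates it. In Section \ref{s4} we find the series annihilated by $\ol H$. For this we use $\Gamma$--series with nilpotent exponents and Stanley--Reisner rings, an idea due to J. Stienstra \cite{Sti} and developed by L. Borisov and R. P. Horja \cite{BH}, together with the negative supports of \cite{SST}. In Section \ref{s5} we deduce the statements about $\Sigma_\tau$.

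\section{Solutions given by rapid decay cycles.}\label{s2}

\subsection{Notations.}
Let $\sigma\subset[n]=\{1,\dots,n\}$. We write $\pos(\sigma)$ for the cone spanned by $B_\sigma$, and $\Delta_\sigma$ for the convex hull of $B_\sigma$ and the origin. A \emph{circuit} of $B_\sigma$ is a primitive integer vector $k\in\ker B_\sigma$ of minimal support. Every vector of $\ker B_\sigma$ is a positive combination of circuits whose signs agree with its own. Motzkin's theorem of the alternative therefore takes the following form, for $\omega\in\RR^\sigma$ and $G\subset\sigma$.
\begin{quote}
(M) There is a linear form $h$ with $h(b_j)=\omega_j$ on $G$ and $h(b_j)<\omega_j$ on $\sigma\setminus G$ if and only if every circuit $k$ which is non negative outside $G$ satisfies $\ip{\omega,k}\geq0$, with strict inequality unless $k$ is supported in $G$.
\end{quote}

A nonempty $G\subset\sigma$ is an \emph{outer face} of $\sigma$ if such a form $h$ exists for $\omega=\one$. Outer faces correspond to the faces of $\Delta_\sigma$ not containing $0$. A point $x\in\CC^\sigma$ is \emph{non degenerate} if
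\[
\sum_{j\in G}x_jt^{b_j}b_j\neq0\qquad\text{for all outer faces $G$ of $\sigma$ and all }t\in(\CC^*)^d .
\]
These points form a nonempty Zariski open set $\Omega_\sigma$, and we put $\Omega=\Omega_{[n]}$. By \cite[Lemma 3.3]{Ad}, a hypergeometric system with matrix $B_\sigma$ and any parameter is an integrable connection on $\Omega_\sigma$.

We fix $\tau=\{1,\dots,r\}$ with $1\leq r<n$. We write $x=(x',x'')\in\CC^r\times\CC^{n-r}$, and split other vectors in the same way. Let $Y=\{x''=0\}$. Consider a formal solution
\[
\varphi=\sum_{m\in\NN^{n-r}}\varphi_m(x')\,x''^m
\]
of $M_B(\gamma)$, with coefficients holomorphic at a point of $\Omega_\tau$. Each $\varphi_m$ solves a hypergeometric system with matrix $B_\tau$, so it can be continued along every path in $\Omega_\tau$. The formal solutions thus form a local system $\cG$ on the connected set $\Omega_\tau$. All of them are Gevrey series of some order (see \cite{LM,F21}), and we call them the \emph{Gevrey solutions} along $Y$.

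\subsection{The equations of the integrals.}
Let $N$ be the quotient of the free $\CC[x]$--module with basis $(e_u)_{u\in\ZZ^d}$ by the first relations below. It is a $D$--module by the second:
\begin{equation}\label{GM}
\sum_jb_jx_je_{u+b_j}=(\gamma-u)e_u,\qquad\p_je_u=e_{u+b_j}.
\end{equation}
This is the Gauss--Manin system of the integrals $I_C$. The element $e_u$ is the class of $t^{u-\gamma-\one}\exp(\sum x_jt^{b_j})dt$ modulo exact forms, and the fibre of $N$ at $x$ is the twisted algebraic de Rham cohomology of $(\CC^*)^d$ in degree $d$.

As a direct image, $N$ is holonomic. It is the directed union of the submodules $De_u$, so it equals one of them, and is a quotient of some $M_B(\gamma-u)$. Hence $N$ is an integrable connection on $\Omega$ (see also \cite{Fu}).

Hien's theorem \cite{Hi} states that integration is a perfect pairing between algebraic de Rham cohomology and rapid decay homology. There is no restriction on $\gamma$. As in \cite{HR} and \cite[Section 4]{ET}, the cycle in $I_C(\gamma;x)$ moves with $x$ in a \emph{flat family}, which means that the integrals of all the $e_u$ are holomorphic and can be differentiated under the integral sign. Flat families of rapid decay classes on an open set $V\subset\Omega$ are therefore the same as $D$--linear maps $N\to\cO(V)$, and $I_C$ is the image of $e_0$. We put
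\[
\ol H=\{P\in D\mid Pe_0=0\}\supset H_B(\gamma),\qquad\ol M=D/\ol H\subset N.
\]

\begin{lemma}\label{periods}
Let $V\subset\Omega$ be a simply connected domain. A function $\Phi\in\cO(V)$ equals $I_C(\gamma;x)$ for a flat family of rapid decay cycles if and only if $\ol H\Phi=0$.
\end{lemma}

\begin{proof}
On $\Omega$ the module $\ol M$ is a subconnection of $N$. The restriction map from solutions of $N$ on $V$ to solutions of $\ol M$ on $V$ is therefore surjective.
\end{proof}

To approach $Y$ we set $x_n=\e$ and $x_j=\e y_j$ for $r<j<n$, and we write $z=(x',y)\in\CC^{n-1}$. For a hyperplane this just means $z=x'$ and $\e=x_n$. A formal series along $Y$ becomes a power series in $\e$, and this substitution is injective.

\begin{definition}
Let $z_0=(x'_0,y_0)$ with $x_0'\in\Omega_\tau$, and let $\vartheta\in\RR$. A series $\varphi\in\cG_{x'_0}$ is a \emph{rapid decay expansion at $z_0$ in the direction $\vartheta$} if there are a neighbourhood $U$ of $z_0$, an open sector $S$ around $\vartheta$ with $U\times S\subset\Omega$, and a flat family $C$ of rapid decay cycles on $U\times S$, such that
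\[
I_C(\gamma;x)\underset{\e\to0}{\sim}\varphi\qquad\text{locally uniformly in $z$ and $\arg\e$.}
\]
\end{definition}

\section{Existence of asymptotic expansions.}\label{s3}

This section is devoted to the following statement.

\begin{theorem}\label{lifting}
There is a nowhere dense closed analytic set $Z_0\subset\CC^{n-1}$, empty if $Y$ is a hyperplane, with the following property. If $z_0=(x_0',y_0)\notin Z_0$, $x_0'\in\Omega_\tau$ and $\varphi\in\cG_{x_0'}$, then these conditions are equivalent:
\begin{enumerate}
\item[(a)] $\ol H\varphi=0$;
\item[(b)] $\varphi$ is a rapid decay expansion at $z_0$ in some direction;
\item[(c)] $\varphi$ is a rapid decay expansion at $z_0$ in every direction.
\end{enumerate}
\end{theorem}

Condition (a) is preserved by analytic continuation, so it defines a local subsystem $\Grd\subset\cG$. The precise meaning of property (RD) is that $\Grd=\cG$.

Asymptotic expansions can be differentiated, so (b) implies (a) by Lemma \ref{periods}. By the same lemma, to prove that (a) implies (c) it suffices to lift a formal solution of $\ol M$ to a holomorphic solution of $\ol M$ on some $U\times S\subset\Omega$.

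\subsection{Generic points.}
We use two classical results. The first is the Hukuhara--Turrittin--Sibuya theorem with parameters; see \cite{Ma}, \cite[Chapters 11--12]{Sab} and \cite[Section 3]{Hi}.

\smallskip
(H1) There is a nowhere dense closed analytic set $Z\subset\CC^{n-1}$ such that, near $(z_1,0)$ with $z_1\notin Z$, the module $\ol M[1/\e]$ is free over $\cO[1/\e]$ and has a formal fundamental matrix of solutions $\widehat W\e^Le^Q$. Here $\widehat W$ is invertible over $\cO(V)((\e^{1/\nu}))$ for some $\nu\geq1$ and some neighbourhood $V$ of $z_1$. The matrix $L$ is constant and commutes with $Q=\operatorname{diag}(q_i)$. Each nonzero $q_i$ is a polynomial in $\e^{-1/\nu}$ without constant term, whose leading term $c_i(z)\e^{-\mu_i}$ has a nowhere vanishing coefficient. Around any direction, after shrinking $V$, there is a holomorphic fundamental matrix $W\e^Le^Q$ with $W\sim\widehat W$.

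\smallskip
(H2) If the exponential factors of a meromorphic linear system in one variable have orders at most $\mu$, then every formal Laurent series solution is the asymptotic expansion of a holomorphic solution on any given closed sector of opening less than $\pi/\mu$; see \cite{RS}.

\smallskip
We enlarge $Z$ so that all points with $\e\neq0$ near $(z_1,0)$, $z_1\notin Z$, belong to $\Omega$. At such a point, the vector attached to a formal solution $\varphi$ of $\ol M$ is $\widehat W\e^Le^Qa^0$, where $a^0$ is a constant vector supported on the indices with $q_i=0$. Then $W\e^Le^Qa^0$ is the required lift. This proves the theorem with $Z_0=Z$.

In the rest of this section $Y=\{x_n=0\}$, and we show that no point of $\Omega_\tau$ has to be removed.

\subsection{Bounds for the exponential factors.}

\begin{lemma}\label{compact}
Let $\mathcal K\subset\Omega_\tau$ be compact. There is $c_0>1$ with the following property. Let $x'\in\mathcal K$, let $G$ be an outer face of $\tau$ defined by a form $h$, and suppose that
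\[
\sum_{j\in G}x_jt^{b_j}b_j=\kappa\,b_n,\qquad t\in(\CC^*)^d,\quad\kappa\in\CC .
\]
Then $\kappa\neq0$ and $c_0^{-1}\leq|t^{b_n}|\,|\kappa|^{-h(b_n)}\leq c_0$.
\end{lemma}

\begin{proof}
Non degeneracy gives $\kappa\neq0$. Hence $b_n$ is in the span of $B_G$, and $h(b_n)$ depends only on $G$, which we may fix. For $\rho>0$, the rescaling of $t$ which multiplies each $t^b$ by $\rho^{h(b)}$ multiplies $\kappa$ by $\rho$, and preserves the quantity to be bounded. So we may assume that $\max_{j\in G}|t^{b_j}|=1$.

Take any sequence of such data. After passing to a subsequence, $x'$ tends to some $\bar x\in\mathcal K$, and $(t^{b_j})_{j\in G}$ tends to a nonzero point of the affine toric variety of $B_G$. By the orbit decomposition of this variety, the support $G_0$ of the limit is a face of $G$, hence an outer face of $\tau$, and the nonzero coordinates of the limit are $\bar t^{\,b_j}$ for some $\bar t\in(\CC^*)^d$. Thus
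\[
\kappa b_n\longrightarrow\sum_{j\in G_0}\bar x_j\bar t^{\,b_j}b_j\neq0 .
\]
So $\kappa$ has a nonzero limit, and $b_n=\sum_{j\in G_0}\alpha_jb_j$ with $\alpha_j\in\mathbb Q$. Then $|t^{b_n}|=\prod_{G_0}|t^{b_j}|^{\alpha_j}$ also has a finite nonzero limit. The bounds follow.
\end{proof}

\begin{lemma}\label{bounds}
With $\mathcal K$ and $c_0$ as above:
\begin{enumerate}
\item if $x'\in\mathcal K$ and $0<|x_n|<c_0^{-1}$, then $x\in\Omega$;
\item if $x'\in\mathcal K\setminus Z$ and $q_i\neq0$, then $c_0^{-\mu_i}\leq|\mu_ic_i(x')|\leq c_0^{\mu_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $x_n\neq0$ and that $x$ is degenerate for an outer face $G'$ of $[n]$. Then $n\in G'$, because $x'\in\Omega_\tau$, and $G=G'\setminus\{n\}$ is nonempty, because $b_n\neq0$. Lemma \ref{compact}, with $\kappa=-x_nt^{b_n}$ and $h(b_n)=1$, gives $|x_n|\geq c_0^{-1}$.

(2) We drop the index $i$. An eigenvector of $L$ in the block of $q$ gives a nonzero formal solution of $\ol M$, and hence a solution of $H_B(\gamma)$ of the form
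\[
\psi=e^qx_n^\alpha\big(g(x')+O(x_n^{1/\nu})\big),\qquad g\not\equiv0.
\]
Put $\xi_j=\p_jc$ for $j<n$, $\xi_n=-\mu c$, and $\omega=(1,\dots,1,1+1/\mu)$. Then
\[
\p^p\psi=e^qx_n^{\alpha-\mu\ip{\omega,p}}\big(\xi^pg+O(x_n^{1/\nu})\big).
\]
The leading terms of the Euler equations give
\begin{equation}\label{symbol}
\sum_{j<n}x_j\xi_jb_j=-\xi_nb_n.
\end{equation}
For $Bp=Bp'$, the toric equation gives $\xi^p=\xi^{p'}$ if $\ip{\omega,p}=\ip{\omega,p'}$, and $\xi^p=0$ if $\ip{\omega,p}>\ip{\omega,p'}$. These relations hold identically in $x'$.

Fix $x'$ and let $G'=\{j\mid\xi_j\neq0\}$, which contains $n$. Let $k=p'-p$ be a circuit which is non negative outside $G'$, with negative part $p$. Then $\xi^p\neq0$. Hence $\ip{\omega,k}\geq0$, and equality forces $\xi^{p'}\neq0$, so that $k$ is supported in $G'$. By (M) there is a form $h$ with $h(b_j)=\omega_j$ on $G'$ and $h(b_j)<\omega_j$ elsewhere.

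Every integer relation $k$ supported in $G'$ now satisfies $\ip{\omega,k}=0$, hence $\xi^k=1$. So there is $t\in(\CC^*)^d$ with $\xi_j=t^{b_j}$ for $j\in G'$. The set $G'\setminus\{n\}$ is nonempty by \eqref{symbol}, and it is the outer face of $\tau$ defined by $h$. Apply Lemma \ref{compact} to \eqref{symbol}, with $t^{b_n}=\xi_n=-\kappa$ and $h(b_n)=1+1/\mu$. It gives $c_0^{-1}\leq|\xi_n|^{-1/\mu}\leq c_0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{lifting}.}
Let $U$ be a polydisc around $x_0'$ whose closure is contained in $\Omega_\tau$, and let $\widetilde{\mathbb D}$ be the universal covering of a small punctured disc. By Lemma \ref{bounds}(1), every local solution of $\ol M$ extends to $U\times\widetilde{\mathbb D}$.

The set $U\setminus Z$ is connected, so the orders $\mu_i$ are the same at all its points. Let $\mu>0$ be an upper bound for them. The coefficients $c_i(x')$ belonging to a given order are the roots of a monic polynomial whose coefficients are holomorphic on $U\setminus Z$. By Lemma \ref{bounds}(2) and Riemann's extension theorem, this polynomial extends to $U$ and its roots at $x_0'$ are nonzero. Given a direction $\vartheta$, we can therefore choose $\vartheta_-<\vartheta<\vartheta_+$ with $\vartheta_+-\vartheta_-<\pi/\mu$, and then shrink $U$, so that
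\begin{equation}\label{nonStokes}
\Re\big(c_i(x')e^{-\sqrt{-1}\,\mu_i\vartheta_\pm}\big)\neq0\qquad\text{whenever }q_i\neq0\text{ and }x'\in U\setminus Z.
\end{equation}

Choose $x_1'\in U\setminus Z$. By (H2), the vector attached to $\varphi$ has a lift on the line $x'=x_1'$, in the sector $[\vartheta_-,\vartheta_+]$. This lift is the restriction of a solution $\Phi$ of $\ol M$ on $U\times\widetilde{\mathbb D}$.

Fix one of the two boundary rays. On a small connected open set $V\subset U\setminus Z$, write the vectors attached to $\Phi$ and $\varphi$ as $W\e^Le^Qa$ and $\widehat W\e^Le^Qa^0$. The matrix $W\e^L$ and its inverse have moderate growth. So, at a point $x'\in V$, the first vector is asymptotic to the second along the ray if and only if $e^Q(a-a^0)$ decays faster than every power of $\e$. By \eqref{nonStokes}, this means that $a-a^0$ is supported on the indices for which the real part in \eqref{nonStokes} is negative. This condition is independent of $x'\in V$, and when it holds the expansion is locally uniform. It thus defines an open and closed subset of $U\setminus Z$ containing $x_1'$. Hence $\Phi\sim\varphi$ on both rays, locally uniformly on $U\setminus Z$.

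Now consider the remainder $x_n^{-m}(\Phi-\sum_{i<m}\varphi_ix_n^i)$. Locally uniformly on $U\setminus Z$, it is bounded on the boundary of the sector. By (H1) it is $O(\exp(c|x_n|^{-\mu}))$ inside, for some $c>0$. The Phragm\'en--Lindel\"of principle shows that it is bounded on the whole sector, locally uniformly on $U\setminus Z$.

Finally, near any point of $Z\cap U$, a holomorphic function of $x'$ is bounded by its maximum on a fixed compact subset of $U\setminus Z$. This follows from the maximum principle on a family of small parallel discs whose boundaries avoid $Z$. So the remainders are bounded locally uniformly on $U$, and $\Phi\sim\varphi$. \qed

\section{Determination of the Gevrey series.}\label{s4}

Let $\delta$ be a nonzero polynomial vanishing on $\CC^\tau\setminus\Omega_\tau$. Choose $w\in\RR_{>0}^\tau$ so close to $\one$ that $\ip{w,k}>0$ for every circuit $k$ of $B_\tau$ with $\ip{\one,k}>0$. We take $w$ generic, so that it is orthogonal to no circuit and the monomials of $\delta$ have distinct $w$--weights.

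Let $T$ be the set of all $\sigma\subset\tau$ for which some linear form satisfies $h(b_j)=w_j$ on $\sigma$ and $h(b_j)<w_j$ on $\tau\setminus\sigma$. This is the regular triangulation of $\pos(\tau)$ defined by $w$, and $\emptyset\in T$. By (M) and the choice of $w$ it has two properties:
\begin{enumerate}
\item[(T1)] For each maximal $\sigma\in T$ there is a linear form which equals $1$ on $B_\sigma$ and is at most $1$ on $B_\tau$.
\item[(T2)] If $\sigma\subset\tau$ is not in $T$, there is a circuit $k$ of $B_\tau$, non negative outside $\sigma$, with $\ip{w,k}<0$ and $\ip{\one,k}\leq0$.
\end{enumerate}
For a small open ball $\Pi$ around $w$ and a large number $s_0$, put
\[
\cU=\{x'\in(\CC^*)^\tau\mid(-\log|x_j|)_j\in s\Pi\text{ for some }s>s_0\}.
\]
One monomial of $\delta$ dominates on $\cU$, so $\cU\subset\Omega_\tau$. The set $\cU$ is a logarithmically convex Reinhardt domain with fundamental group $\ZZ^\tau$.

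An \emph{exponent lattice} is a coset $\Lambda$ of $\ker_\ZZ B$ in $\{l\in\CC^n\mid Bl=\gamma\}$. The set $\sigma_\Lambda=\{j\mid l_j\notin\ZZ\}$ does not depend on $l\in\Lambda$. Let $\cL$ be the set of exponent lattices with $\sigma_\Lambda\in T$. It is finite, because $B_\sigma$ is injective for $\sigma\in T$. The \emph{negative support} of $l\in\CC^n$ is $\ns(l)=\{j\mid l_j\in\ZZ_{<0}\}$.

In $R=\CC[\zeta_1,\dots,\zeta_n]$ write $\zeta^\sigma=\prod_{j\in\sigma}\zeta_j$, and define three ideals:
\begin{align*}
E&=\big(\text{the $d$ components of }B\zeta\big),\\
J_\Lambda&=\big(\zeta^{\ns(l)}\mid l\in\Lambda\big),\\
K_\Lambda&=\big(\zeta^\sigma\mid\sigma\subset[n],\ \sigma\cup\sigma_\Lambda\notin T\big).
\end{align*}
Note that $\zeta_j\in K_\Lambda$ for $j\notin\tau$. The zero set of $K_\Lambda$ is a union of subspaces $\CC^\sigma$ with $\sigma\in T$, so $R/(E+K_\Lambda)$ has finite dimension.

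For $l\in\CC^n$ we set
\[
X_l=\frac{x^{l+\zeta}}{\Gamma(\one+l+\zeta)}=x^l\,e^{\ip{\zeta,\log x}}\,\zeta^{\ns(l)}g_l(\zeta),
\]
where $\Gamma$ of a vector is the product over its coordinates. The function $g_l$ is entire and $g_l(0)\neq0$. A linear form on a homogeneous ideal $J$ has \emph{finite order} if it vanishes in all large degrees; it then extends to $J\,\CC[[\zeta]]$. To such a form $\lambda$ on $J_\Lambda$ we attach the series
\[
\varphi_\lambda=\sum_{l\in\Lambda}\lambda(X_l).
\]

\begin{theorem}\label{main}
Let $B$, $\gamma$ and $\tau$ be arbitrary. Let $x'_0\in\cU$ and fix a determination of $\log x'$. The maps $\lambda\mapsto\varphi_\lambda$ induce isomorphisms
\begin{align}
\cG_{x'_0}&\simeq\bigoplus_{\Lambda\in\cL}\Big(\frac{J_\Lambda}{EJ_\Lambda+(J_\Lambda\cap K_\Lambda)}\Big)^*,\label{all}\\
\Grd_{x'_0}&\simeq\bigoplus_{\Lambda\in\cL}\Big(\frac{J_\Lambda}{(E\cap J_\Lambda)+(J_\Lambda\cap K_\Lambda)}\Big)^*.\label{rd}
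\end{align}
In particular, every Gevrey solution of $M_B(\gamma)$ along $Y$ is a rapid decay expansion if and only if
\begin{equation}\label{criterion}
E\cap J_\Lambda\subset EJ_\Lambda+K_\Lambda\qquad\text{for all }\Lambda\in\cL.
\end{equation}
\end{theorem}

The quotients above are finitely generated modules over $R/(E+K_\Lambda)$, so they have finite dimension. The description at the other points of $\Omega_\tau$ follows by analytic continuation of the coefficients. The proof occupies the next three subsections. We work in the $D$--module of all formal sums $\sum_{l\in\CC^n}x^lP_l(\log x)$, where the $P_l$ are polynomials.

\subsection{Logarithmic series.}
The next lemma is a form of the Frobenius method. A closely related description of logarithmic series by finite modules is given by G. Okuyama \cite{Ok}.

\begin{lemma}\label{series}
Let $\Lambda$ be any exponent lattice. The map $\lambda\mapsto\varphi_\lambda$ is a bijection from the forms of finite order on $J_\Lambda$ which vanish on $EJ_\Lambda$ to the series $\sum_{l\in\Lambda}x^lP_l(\log x)$ annihilated by $H_B(\gamma)$.
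\end{lemma}

\begin{proof}
Since $g_l$ is a unit of $\CC[[\zeta]]$, each term $x^lP_l(\log x)$ equals $\lambda_l(X_l)$ for a unique form $\lambda_l$ of finite order on $\zeta^{\ns(l)}R$. We have
\begin{equation}\label{rules}
\p^pX_l=X_{l-p},\qquad x_j\p_jX_l=(l_j+\zeta_j)X_l.
\end{equation}
So the Euler equations say that $\lambda_l$ vanishes on $\zeta^{\ns(l)}E$.

The toric equations say that $\lambda_l=\lambda_{l'}$ on $\zeta^{\ns(l-p)}R$ whenever $l-p=l'-p'$ with $p,p'\in\NN^n$. This ideal is contained in $\zeta^{\ns(l)}R\cap\zeta^{\ns(l')}R$, with equality when $p$ and $p'$ have disjoint supports. So the toric equations hold if and only if the $\lambda_l$ agree pairwise on the intersections of their domains. The domains are spanned by monomials, so this means that the $\lambda_l$ are the restrictions of one form $\lambda$ on $J_\Lambda$. It has finite order, because there are only finitely many distinct domains.
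\end{proof}

\subsection{The series annihilated by $\ol H$.}

\begin{lemma}\label{annihilated}
Let $\lambda$ be as in Lemma \ref{series}. Then $\ol H\varphi_\lambda=0$ if and only if $\lambda$ vanishes on $E\cap J_\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $\lambda(E\cap J_\Lambda)=0$. Since $J_\Lambda/(E\cap J_\Lambda)$ is a graded subspace of $R/E$, we can extend $\lambda$ to a form of finite order on $R$ which vanishes on $E$. By \eqref{rules}, the series
\[
\varphi^{(u)}=\sum_{l\in\Lambda+\ZZ^n,\ Bl=\gamma-u}\lambda(X_l),\qquad u\in\ZZ^d,
\]
satisfy the relations \eqref{GM}. So $e_u\mapsto\varphi^{(u)}$ defines a $D$--linear map on $N$, and $\ol H$ annihilates $\varphi^{(0)}=\varphi_\lambda$.

Conversely, suppose that $\ol H\varphi_\lambda=0$. Let $a\in E\cap J_\Lambda$, and write it as a finite sum $a=\sum_ia_i\zeta^{\ns(l^i)}$ with $l^i\in\Lambda$. We shall attach to $a$ an operator in $\ol H$. Choose $l\in\Lambda+\ZZ^n$ such that $\ns(l)=\emptyset$ and $p^i=l-l^i\in\NN^n$ for all $i$. Then
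\begin{equation}\label{factorial}
\frac{\Gamma(\one+l+\zeta)}{\Gamma(\one+l^i+\zeta)}=\zeta^{\ns(l^i)}f_i(\zeta),
\end{equation}
where $f_i$ is a polynomial with $f_i(0)\neq0$. Write $\theta=(x_1\p_1,\dots,x_n\p_n)$. Substituting $\theta-l$ for $\zeta$ in the polynomial \eqref{factorial} gives the operator $x^{p^i}\p^{p^i}$. Put $f=\prod_if_i$ and
\[
P=\sum_i\Big(\frac{a_if}{f_i}\Big)(\theta-l)\cdot x^{p^i}\in D.
\]
For $u=\gamma-Bl$ we have $e_0=\p^{p^i}e_u$ for every $i$. Therefore
\[
Pe_0=(fa)(\theta-l)\,e_u=0,
\]
because $a\in E$ and $B(\theta-l)e_u=0$ by \eqref{GM}. So $P\in\ol H$.

By \eqref{rules} and \eqref{factorial}, the term of exponent $l$ in $P\varphi_\lambda$ is $\lambda(faX_l)$. It vanishes identically in $\log x$, so $\lambda$ vanishes on the ideal of $\CC[[\zeta]]$ generated by $fag_l$. Since $f$ and $g_l$ are units, $\lambda(a)=0$.
\end{proof}

\subsection{Convergence of the coefficients.}
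We now prove \eqref{all}. The estimates are of the usual kind for $\Gamma$--series; compare \cite{GZK,F10,DMM}.

Let $\Lambda\in\cL$, and let $\lambda$ vanish on $EJ_\Lambda+(J_\Lambda\cap K_\Lambda)$. Then $\lambda(X_l)=0$ unless $\sigma_\Lambda\cup\ns(l)\in T$. Also $\lambda(\zeta_jJ_\Lambda)=0$ for $j\notin\tau$, so $\log x''$ does not occur. Hence $\varphi_\lambda$ is a power series in $x''$, and we have to show that its coefficients converge on $\cU$.

Fix $m\in\NN^{n-r}$ and a maximal $\sigma\in T$. Consider the $l\in\Lambda$ with $l''=m$ and $l_j\in\NN$ for $j\in\tau\setminus\sigma$. The coordinates $l_j$, $j\in\sigma$, are affine functions of the other coordinates. If $\omega\in\RR^\tau$ and $h(b_j)=\omega_j$ on $\sigma$, then
\[
\ip{\omega,l'}=h(B_\tau l')+\sum_{j\in\tau\setminus\sigma}(\omega_j-h(b_j))\,l_j,
\]
and $B_\tau l'$ depends only on $m$. By the definition of $T$ and by (T1) we get
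\[
\Re\ip{\omega,l'}\geq c_1\|l'\|-O(1)\quad(\omega\in\Pi),\qquad\Re\ip{\one,l'}\geq-O(1),
\]
with $c_1>0$ independent of $m$. By Stirling's formula, the second inequality gives $1/\Gamma(\one+l+\zeta)=O(c_2^{\|l'\|})$ on the unit polydisc, with $c_2$ independent of $m$. The form $\lambda$ involves only finitely many Taylor coefficients. So Cauchy's estimates and the first inequality give locally uniform convergence on $\cU$ as soon as $c_1s_0>\log c_2$. Thus $\varphi_\lambda\in\cG_{x_0'}$.

Conversely, let $\varphi\in\cG_{x_0'}$. Each $\varphi_m$ belongs to a finite dimensional space of multivalued functions on $\cU$ which is stable under monodromy. It is therefore a finite sum of products of some $x'^v(\log x')^\alpha$ by a Laurent series converging on $\cU$. So $\varphi=\sum x^lP_l(\log x)$, and the Euler equations force $Bl=\gamma$ whenever $P_l\neq0$. Distinct exponent lattices are distinct modulo $\ZZ^n$, and $D$ preserves exponents modulo $\ZZ^n$. Hence the part of $\varphi$ supported on an exponent lattice $\Lambda$ is again a solution. By Lemma \ref{series} it is some $\varphi_\lambda$.

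We claim that $\lambda(\zeta^\alpha)=0$ for every monomial $\zeta^\alpha\in J_\Lambda$ such that $\sigma=\sigma_\Lambda\cup\supp\alpha$ is not in $T$. Otherwise choose a counterexample of maximal degree. Then $\lambda(\zeta^\alpha g)=g(0)\lambda(\zeta^\alpha)$ for every power series $g$.

Since $\zeta^\alpha\in J_\Lambda$, there is $l\in\Lambda$ with $\ns(l)\subset\supp\alpha$. For any such $l$, write $\zeta^\alpha=\zeta^{\ns(l)}\zeta^\beta$. The coefficient of $x^l(\log x)^\beta$ in $\varphi$ is
\begin{equation}\label{coefficient}
g_l(0)\,\lambda(\zeta^\alpha)/\beta!\neq0 .
\end{equation}
As $\varphi$ is a power series in $x''$, this gives $l_j\in\NN$ and $\beta_j=0$ for $j\notin\tau$. So $\sigma\subset\tau$, and we can take a circuit $k$ as in (T2).

For $i\in\NN$, the exponent $l+ik$ also has negative support in $\supp\alpha$, and it has the same component $l''$. For large $i$ its negative support is constant. Stirling's formula and the reflection formula give, for large $i$ and some $c>0$,
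\[
|g_{l+ik}(0)|\geq c^i\,i^{-i\ip{\one,k}}\geq c^i .
\]
At the point $x'=(e^{-sw_j})_j\in\cU$ we have $|x'^k|=e^{-s\ip{w,k}}>1/c$ for large $s$. By \eqref{coefficient}, one of the Laurent series in $\varphi_{l''}$ diverges there. This contradiction proves the claim.

The claim says that $\lambda=0$ if $\Lambda\notin\cL$, and that $\lambda(J_\Lambda\cap K_\Lambda)=0$ if $\Lambda\in\cL$. This proves \eqref{all}. The ideal $\ol H$ annihilates $\varphi$ if and only if it annihilates each part $\varphi_\lambda$, so \eqref{rd} follows from Lemma \ref{annihilated}. Comparing \eqref{all} with \eqref{rd} gives \eqref{criterion}, and Theorem \ref{main} is proved. \qed

\section{The exceptional parameters.}\label{s5}

\subsection{The ideals $J_\Lambda$ and the faces of the cone.}
From now on a \emph{face} is the set $F\subset[n]$ of indices of the columns lying on a face of $\pos([n])$. We put $\fp_F=(\zeta_j\mid j\notin F)$. Let $F(\sigma)$ be the smallest face containing $\sigma$. Some positive multiple of $\sum_{j\in\sigma}b_j$ is a combination of all the columns of $B_{F(\sigma)}$ with positive integer coefficients. Hence
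\begin{equation}\label{localize}
\NN B+\ZZ B_\sigma=\NN B+\ZZ B_{F(\sigma)}.
\end{equation}
This set is $\ZZ^d$ when $F(\sigma)=[n]$, which shows that $\Sigma_\tau$ consists of resonant parameters. The sets \eqref{localize} also govern M. Saito's classification of hypergeometric systems \cite{Sai}.

Given $\Lambda$, choose $v\in\Lambda+\ZZ^n$ supported on $\sigma_\Lambda$, and put $u_\Lambda=\gamma-Bv\in\ZZ^d$. This vector is well defined modulo $\ZZ B_{\sigma_\Lambda}$. Let $\cZ_\Lambda$ be the set of faces $F\supset\sigma_\Lambda$ with $u_\Lambda\notin\NN B+\ZZ B_F$. All of them are proper faces.

\begin{lemma}\label{faces}
We have $J_\Lambda=\bigcap_{F\in\cZ_\Lambda}\fp_F$. Moreover, $\gamma\in\Sigma_\tau$ if and only if $J_\Lambda\neq R$ for some $\Lambda\in\cL$.
\end{lemma}

\begin{proof}
The elements of $\Lambda$ are the vectors $v+p$ with $p\in\ZZ^n$ and $Bp=u_\Lambda$. So $\zeta^\alpha\in J_\Lambda$ if and only if $u_\Lambda\in\NN B+\ZZ B_{\sigma_\Lambda\cup\supp\alpha}$. By \eqref{localize}, this holds if and only if $\supp\alpha$ is contained in no $F\in\cZ_\Lambda$. This is the first assertion.

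If $\Lambda\in\cL$ and $1\notin J_\Lambda$, then $\gamma\in u_\Lambda+\CC B_{\sigma_\Lambda}\subset\Sigma_\tau$. Conversely, let $\gamma\in u+\CC B_\sigma$ as in \eqref{Sigma}, and let $F=F(\sigma)$. The cone $\pos(F\cap\tau)$ is a face of $\pos(\tau)$, so some $\sigma'\in T$ contained in $F\cap\tau$ has the same linear span. Write $\gamma=u+Bv$ with $v$ supported in $\sigma'$, and let $\Lambda$ be the exponent lattice contained in $v+\ZZ^n$. Then $\sigma_\Lambda\subset\sigma'$ and $u_\Lambda\in u+\ZZ B_{\sigma'}$. Hence $\Lambda\in\cL$ and $F\in\cZ_\Lambda$.
\end{proof}

\subsection{The case of equal cones.}
In this subsection $\pos(\tau)=\pos([n])$. We fix $\Lambda\in\cL$ and write $J=J_\Lambda$, $K=K_\Lambda$ and $\ol R=R/K$. Let $A\subset R$ be the polynomial ring generated by the components of $B\zeta$. For a face $F$, let $A_F$ be the quotient of $A$ by the elements $h(B\zeta)$, where $h$ is a linear form vanishing on $B_F$. These elements lie in $\fp_F$.

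Let $F\supset\sigma_\Lambda$. The simplices of $T$ contained in $F$ triangulate $\pos(F)$, so they form a ball or a sphere. The ring $R/(K+\fp_F)$ is the Stanley--Reisner ring of the star of $\sigma_\Lambda$ in this complex. By Reisner's theorem it is Cohen--Macaulay \cite[Chapter II]{Sta}. It is finite over the polynomial ring $A_F$ and has the same dimension. Therefore
\begin{equation}\label{free}
R/(K+\fp_F)\text{ is a free $A_F$--module.}
\end{equation}
In particular $\ol R$ is free over $A$, and its rank is the number of maximal simplices containing $\sigma_\Lambda$.

The induction in the next proof is modelled on the splitting of flabby sheaves on fans in \cite{BBFK,BL}.

\begin{lemma}\label{distributive}
We have $J\cap(E+K)=(J\cap E)+(J\cap K)$.
\end{lemma}

\begin{proof}
It suffices to find an $A$--linear section $s:\ol R\to R$ such that $s(\fp_F\ol R)\subset\fp_F$ for all faces $F\supset\sigma_\Lambda$. Indeed, if $a\in J\cap(E+K)$ has class $\bar a$, then $s(\bar a)\in J\cap E$ by Lemma \ref{faces}, and $a-s(\bar a)\in J\cap K$.

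Number these faces $F_1,F_2,\dots$ compatibly with inclusion. Put $\fp_i=\fp_{F_i}$, $\fa_0=R$ and $\fa_i=\fp_1\cap\dots\cap\fp_i$. The last face is $[n]$, so the last $\fa_i$ is zero. Starting from $s_0=0$, we construct $A$--linear maps $s_i:\ol R\to R/\fa_i$ such that
\begin{enumerate}
\item[(i)] $s_i$ lifts the projection $\ol R\to R/(\fa_i+K)$;
\item[(ii)] $s_i(\fp_j\ol R)\subset\fp_j/\fa_i$ for $j\leq i$.
\end{enumerate}
We shall use that sums and intersections of monomial ideals distribute.

Suppose that $s_{i-1}$ is known. Put
\[
\fb=\fa_{i-1}+\fp_i=\bigcap_{j<i}\fp_{F_j\cap F_i}.
\]
Each face $F_j\cap F_i$ has index less than $i$. So by (ii), $s_{i-1}$ induces a map $s':R/(K+\fp_i)\to R/\fb$. By (i), $s'$ and the identity of $R/(K+\fp_i)$ agree modulo $\fb+K$. Together they define an $A_{F_i}$--linear map
\[
R/(K+\fp_i)\longrightarrow R/\big(\fb\cap(K+\fp_i)\big).
\]
By \eqref{free} it lifts to a map $s'':R/(K+\fp_i)\to R/\fp_i$. As maps on $\ol R$, $s_{i-1}$ and $s''$ agree modulo $\fb$, so they define a map $s_i$ with values in $R/(\fa_{i-1}\cap\fp_i)$. Property (ii) holds by construction. Property (i) follows from $(\fa_{i-1}+K)\cap(\fp_i+K)=\fa_i+K$.
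\end{proof}

\begin{lemma}\label{failure}
The inclusion $E\cap J\subset EJ+K$ holds if and only if $J=R$.
\end{lemma}

\begin{proof}
It is clear when $J=R$. Suppose that it holds, and let $\ol J$ be the image of $J$ in $\ol R$. By Lemma \ref{distributive}, $\ol J\cap E\ol R=E\ol J$. Since $\ol R$ is free over $A$, this says that $\operatorname{Tor}_1^A(\ol R/\ol J,\CC)=0$. So the finitely generated graded $A$--module $\ol R/\ol J$ is free.

For each $F\in\cZ_\Lambda$ choose a linear form $h_F\neq0$ vanishing on $B_F$. The product of the $h_F(B\zeta)$ is a nonzero element of $A\cap J$, so it annihilates $\ol R/\ol J$. Hence $\ol R/\ol J=0$. As $K$ is a proper monomial ideal, $J=R$.
\end{proof}

\subsection{Conclusion.}

\begin{theorem}\label{conclusion}
Let $Y=\{x_j=0\mid j\notin\tau\}$.
\begin{enumerate}
\item If $\gamma\notin\Sigma_\tau$, and in particular if $\gamma$ is non resonant, then every Gevrey solution of $M_B(\gamma)$ along $Y$ is a rapid decay expansion.
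\item If $\pos(\tau)=\pos([n])$, this property holds if and only if $\gamma\notin\Sigma_\tau$. For every $\gamma$, the space of rapid decay expansions then has dimension
\[
d!\Vol(\Delta_\tau)-\sum_{\Lambda\in\cL}\dim_\CC R/(E+J_\Lambda+K_\Lambda).
\]
\item If $Y$ is a hyperplane and $B_\tau$ has rank $d$, the parameters for which this property fails form a dense subset of $\Sigma_\tau$.
\end{enumerate}
The expansions are valid in every direction. They are valid at every point of $\Omega_\tau$ if $Y$ is a hyperplane, and outside the set $Z_0$ of Theorem \ref{lifting} in general.
\end{theorem}

\begin{proof}
(1) By Lemma \ref{faces}, $J_\Lambda=R$ for all $\Lambda\in\cL$. So \eqref{criterion} holds.

(2) The equivalence follows from Theorem \ref{main} and Lemmas \ref{faces} and \ref{failure}. By Lemma \ref{distributive}, the summand of \eqref{rd} indexed by $\Lambda$ is dual to the image of $J_\Lambda$ in $R/(E+K_\Lambda)$. The dimension of this ring is the number of maximal simplices containing $\sigma_\Lambda$. Each maximal $\sigma$ contains $\sigma_\Lambda$ for exactly $|\det B_\sigma|$ exponent lattices. By (T1), the sum of these determinants is $d!\Vol(\Delta_\tau)$. This gives the formula.

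(3) The set $\Sigma_\tau$ is the union of the subspaces $u+\CC B_G$, where $G\subset\tau$ is maximal subject to $u\notin\NN B+\ZZ B_G$. For such a pair, \eqref{localize} gives $G=F(G)\cap\tau$. So some $\sigma\in T$ contained in $G$ has the same span as $G$. The points $\gamma=u+B_\sigma v$ with $v\in(\CC\setminus\ZZ)^\sigma$ are dense in $u+\CC B_G$. We show that \eqref{criterion} fails at each of them.

The exponent lattice $\Lambda\subset v+\ZZ^n$ has $\sigma_\Lambda=\sigma$ and $u_\Lambda=u$, and $F(G)\in\cZ_\Lambda$. A face $F\in\cZ_\Lambda$ contains $\sigma$, hence $G$, and $F\cap\tau=G$ by maximality. So $F$ is $G$ or $G\cup\{n\}$. It follows that $\cZ_\Lambda$ has a largest element $F$, and that $J_\Lambda=\fp_F$.

Let $h\neq0$ be a linear form vanishing on $B_F$. Then $h(B\zeta)\in E\cap J_\Lambda$. If it belonged to $EJ_\Lambda+K_\Lambda$, it would belong to $K_\Lambda$, because it has degree one. Then $h$ would vanish on the columns of a maximal simplex containing $\sigma$. These columns span $\RR^d$, which is a contradiction.

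The last assertion is Theorem \ref{lifting}.
\end{proof}

\begin{corollary}
Under the assumptions on $B$ of \cite{CFG} recalled in the introduction, the rapid decay expansions along $x_n=0$ are exactly the linear combinations of the series $\sum_{l\in\Lambda}x^l/\Gamma(\one+l)$, where $\Lambda$ runs over the exponent lattices with $l_{d+1},\dots,l_n\in\ZZ$. This holds for every $\gamma$, at every point of the hyperplane with $x_1\cdots x_d\neq0$. These series span all the Gevrey solutions if and only if none of them vanishes identically.
\end{corollary}

\begin{proof}
Here $\Omega_\tau=\{x_1\cdots x_d\neq0\}$ and $T$ consists of the subsets of $\{1,\dots,d\}$. So $E+K_\Lambda=(\zeta_1,\dots,\zeta_n)$ for $\Lambda\in\cL$. By Lemma \ref{distributive}, a summand of \eqref{rd} is spanned by evaluation at $0$ if $J_\Lambda=R$, and is zero otherwise. Finally, $J_\Lambda=R$ if and only if the series is nonzero. The last assertion now follows from Lemma \ref{failure}.
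\end{proof}

\begin{remark}
Suppose that the two cones are equal. Then $\Sigma_\tau=\Sigma_{[n]}$ by \eqref{localize}. If moreover $\NN B$ is normal, $\Sigma_\tau$ is the set where the primitive inner normal form of some facet takes a negative integer value, whereas resonance means that it takes any integer value.

In the range $\Re\big((b_1,\dots,b_d)^{-1}\gamma\big)<0$ of \cite[Theorem 4.3]{CFG}, every resonant parameter belongs to $\Sigma_\tau$. For these parameters, the Borel--Moore cycles of that theorem cannot all be replaced by rapid decay cycles.
\end{remark}

\begin{remark}\label{example}
The dense subset in Theorem \ref{conclusion}(3) can be proper. Take
\[
B=\begin{pmatrix}1&0&-1\\0&1&3\end{pmatrix},\qquad\tau=\{1,2\},\qquad\gamma=(\gamma_1,-1)\in\Sigma_\tau .
\]
The only element of $\cL$ is $\Lambda=\{(\gamma_1+m,-1-3m,m)\mid m\in\ZZ\}$. We have $K_\Lambda=(\zeta_3)$ and $E=(\zeta_1-\zeta_3,\ \zeta_2+3\zeta_3)$.

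If $\gamma_1\notin\ZZ$, then $J_\Lambda=(\zeta_2,\zeta_3)$, and $\zeta_2+3\zeta_3$ violates \eqref{criterion}. If $\gamma_1=0$, then $J_\Lambda=(\zeta_2,\zeta_1\zeta_3)$. In this case $E\cap J_\Lambda$ contains no nonzero linear form, while $EJ_\Lambda+K_\Lambda=(\zeta_3,\zeta_1\zeta_2,\zeta_2^2)$ contains all of $J_\Lambda$ in degrees at least two. So \eqref{criterion} holds, and the divergent solution
\[
\sum_{m\geq0}(-1)^m\frac{(3m)!}{m!^2}\,x_1^m\,x_2^{-1-3m}\,x_3^m
\]
is a rapid decay expansion.
\end{remark}

\end{document}
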